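\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
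\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}

\title{Twisted unipotent groups and the orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex unipotent algebraic group, and $J$ a Hopf $2$-cocycle for $G$ with support $T$. We prove that the cotriangular Hopf algebra ${}_J\cO(G)_J$ is, as an algebra, an explicit crossed product of the \emph{commutative} algebra $\cO(G/T)$ by the Lie algebra of $T$. It is therefore a factor of the enveloping algebra of a nilpotent Lie algebra. Every double coset stratum is shown to be the tensor product of a Weyl algebra and a twisted enveloping algebra, which answers a question of Brown and Gelaki and settles the cases they left open. The primitive spectrum of ${}_J\cO(G)_J$ is homeomorphic to the space of symplectic leaves of $G$, and the primitive factors are Weyl algebras. All this remains true for connected solvable $G$ if $T$ is unipotent, and the homeomorphism holds for every affine algebraic group $G$ under the same condition on $T$.
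\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be an affine algebraic group over $\C$ and $J$ a Hopf $2$-cocycle for $G$. Twisting the multiplication of $\cO(G)$ on both sides by $J$ produces a cotriangular Hopf algebra
$$H:={}_J\cO(G)_J.$$
After a gauge transformation $J$ comes from a minimal cocycle for a closed subgroup $T$, its \emph{support} \cite{G1}. \emph{We assume that $T$ is unipotent}, as is automatic when $G$ is unipotent. Then $J$ gives a nondegenerate $2$-cocycle $\omega$ on $\ft:=\mathrm{Lie}(T)$; see \S\ref{cocycles}. We put $r:=\omega^{-1}\in\wedge^2\ft$ and $d:=\dim T$.

For unipotent $G$ the algebra $H$ was studied by Gelaki \cite{G2} and by Brown and Gelaki \cite{BG}. They proved that it is an iterated Hopf Ore extension, that its simple modules are stratified by the double cosets of $T$, and that its finite dimensional simple modules form a subgroup of $G$. The purpose of this paper is to determine the algebra $H$, all of its strata, and all of its prime and primitive ideals.

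\subsection{Algebra structure}
By \cite[Theorem 1.3(1)]{BG}, for unipotent $G$ the algebra $H$ is a crossed product of a deformed coideal subalgebra ${}_J\cO(G/T)$ by $U(\ft)$. There the coefficient algebra is in general noncommutative, and the cocycle is not identified. Our first theorem removes both of these obstacles. Crossed products are recalled in \S\ref{crossedprelim}, and $A_n$ denotes the $n$th Weyl algebra.

\begin{theorem}\label{introA}{\rm (Theorems \ref{main}, \ref{stable}, Corollary \ref{ring})}
Let $J$ be a Hopf $2$-cocycle for $G$ with unipotent support $T$.
\begin{enumerate}
\item Suppose that $G$ is unipotent or, more generally, connected solvable. Then, as algebras,
$$H\cong\cO(G/T)\#_\tau U(\ft),\qquad \tau(x,y)=\omega(\kappa_x,\kappa_y)-\omega(x,y).$$
Here $\cO(G/T)$ has its usual commutative product, $\ft$ acts by left translation, and $\kappa_x\in\cO(G/T)\ot\ft$ is given by \eqref{kappa}. In particular, $H$ is a factor of the enveloping algebra of a finite dimensional nilpotent Lie algebra.
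\item For arbitrary $G$,
$$H\ot A_d\cong\cO(G)\#_\Omega U(\ft\oplus\ft),\qquad\Omega:=(-\omega)\oplus\omega.$$
\item For arbitrary $G$, $H$ is noetherian and every ideal of $H$ is polycentral. Its prime ideals are completely prime, its primitive ideals are maximal, and it satisfies the Dixmier--Moeglin equivalence. \qed
\end{enumerate}
\end{theorem}

When $G=T$ we have $\tau=0$, and (1) gives a short new proof of the algebra isomorphism ${}_J\cO(T)_J\cong U(\ft)$ of \cite[Theorem 4.9]{BG}. Polycentrality was known for the augmentation ideal, when $G$ is unipotent \cite[Theorem 1.1(6)]{BG}.

\subsection{Representation theory}
For $g\in G$ let $Z_g:=TgT$ and $T_g:=T\cap gTg^{-1}$, and let $\ft_g:=\mathrm{Lie}(T_g)$. The defining ideal $\mathcal I(Z_g)$ is also an ideal of $H$, and the \emph{stratum} of $g$ is ${}_J\cO(Z_g)_J:=H/\mathcal I(Z_g)$. Define a $2$-cocycle on $\ft_g$ by
\begin{equation}\label{omegag}
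\omega_g(x,y):=\omega(\Ad(g^{-1})x,\Ad(g^{-1})y)-\omega(x,y).
\end{equation}

\begin{theorem}\label{introB}{\rm (Theorem \ref{strata})}
If $G$ is unipotent, or connected solvable with $T$ unipotent, then for every $g\in G$
$${}_J\cO(Z_g)_J\cong A_{\dim T-\dim T_g}\ot U^{\omega_g}(\ft_g).$$
For arbitrary $G$, with $T$ unipotent, the two sides become isomorphic after tensoring with $A_d$. \qed
\end{theorem}

For unipotent $G$, the case $T_g=\{1\}$ is \cite[Theorem 1.5(2)]{BG}. The case $T_g=T$ was asserted in \cite[Theorem 4.5]{G2}, but Brown and Gelaki note that it was not proved there, and pose it as \cite[Question 5.16]{BG}. For $\{1\}\subsetneq T_g\subsetneq T$ the structure was left open in \cite[\S5.4]{BG}; it was known that the stratum contains a Weyl algebra \cite[Theorem 4.6]{G2} and has no nonzero finite dimensional modules \cite[Theorem 1.5(1)]{BG}.

The bivector field $\pi:=r^L-r^R$, the difference of the left and right translates of $r$, makes $G$ a Poisson algebraic group. We give its set of symplectic leaves the quotient of the Zariski topology.

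\begin{theorem}\label{introC}{\rm (Theorem \ref{orbit})}
Let $G$ be any affine algebraic group, and let $T$ be unipotent. To each $g\in G$ there is attached an explicit primitive ideal $P_g$ of $H$, containing $\mathcal I(Z_g)$, with the following properties.
\begin{enumerate}
\item The map $g\mapsto P_g$ induces a homeomorphism from the space of symplectic leaves of $(G,\pi)$ onto $\Prim H$.
\item This extends to a homeomorphism from the Poisson prime spectrum of $\cO(G)$ onto $\operatorname{Spec}H$.
\item Let $2k=\operatorname{rank}(\Ad(g)r-r)$ be the dimension of the leaf through $g$. Then $(H/P_g)\ot A_d\cong A_{k+d}$. If $G$ is connected solvable, in particular if it is unipotent, then $H/P_g\cong A_k$. \qed
\end{enumerate}
\end{theorem}

The case $k=0$ says that the finite dimensional simple modules are parametrised by the stabiliser of $r$ in $G$; compare \cite[Theorem 1.6]{BG}. For groups which are not connected solvable, we do not know whether the factor $A_d$ can be cancelled in Theorems \ref{introB} and \ref{introC}(3).

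\subsection{Related work and examples}
Theorem \ref{introB} is the analogue of a theorem of Etingof and Gelaki \cite{EG} for finite groups, in which the simple modules over a double coset are described by projective representations of $T_g$. On the Poisson side, Hodges and Yakimov \cite{HY} studied the leaves of triangular Poisson groups by symplectic reduction on double cosets. Theorem \ref{introC} confirms, for our algebras, the general expectation about primitive ideals and leaves surveyed in \cite{Go}; we deduce it from the theorems of Dixmier and Conze on nilpotent Lie algebras. The recent paper \cite{G3} finds the primitive spectrum of the \emph{one-sided} twist $\cO(G)_J$, where it is a single $G$-orbit.

Our starting point is the description of twisted algebras as rings of invariants, used in \cite[Remark 3.6, Proposition 4.1]{G2}. The main new step is to choose Weyl generators of $\cO(T)_J$ on which $T$ acts triangularly (\S\ref{darbouxsec}). From these we build a module which is free of rank one both over $H$ and over the opposite of the crossed product (\S\ref{structure}). The examples in \S\ref{examples} show that $H$ need not itself be an enveloping algebra, and that the hypothesis on $T$ cannot be omitted.

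\subsection{Notation}
Algebras and tensor products are over $\C$. We use Sweedler's notation without summation signs, and write $*$ for convolution. For an element $w$ of an algebra $W$, the same element of $W^{\op}$ is written $w^\circ$. We set $K:=T\times T$ and $\fk:=\ft\oplus\ft$, and $K$ acts on $G$ by $(a,b)\cdot g=agb^{-1}$. Orbits of unipotent groups on affine varieties are closed, so each $Z_g$ is closed.

\section{Preliminaries}\label{prelims}

\subsection{Crossed products}\label{crossedprelim}
Let a finite dimensional Lie algebra $\mathfrak s$ act by derivations on a commutative algebra $R$, and let $\tau\in Z^2(\mathfrak s,R)$. The crossed product $R\#_\tau U(\mathfrak s)$ is generated by $R$ and elements $u_x$, linear in $x\in\mathfrak s$, subject to
$$[u_x,f]=x\cdot f,\qquad [u_x,u_y]=u_{[x,y]}+\tau(x,y)\qquad(f\in R).$$
The ordered monomials in a basis of $\mathfrak s$ form a basis for it as a left and as a right $R$-module; see \cite[\S1.7]{McCR}. Up to isomorphism it depends only on the cohomology class of $\tau$. The map $u_x\mapsto-u_x$, $f\mapsto f$ identifies its opposite with $R\#_{-\tau}U(\mathfrak s)$. For $R=\C$ we get the twisted enveloping algebra $U^\tau(\mathfrak s)$.

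Suppose that $R$ is affine and that the action comes from a rational action of a unipotent group with Lie algebra $\mathfrak s$. Choose a finite dimensional submodule $V\subseteq R$ which generates $R$ and contains $1$ and the values of $\tau$. Then $\fn:=V\oplus\{u_x\mid x\in\mathfrak s\}$ is a Lie algebra under the commutator. It is nilpotent, since $V$ is an abelian ideal on which the nilpotent algebra $\fn/V\cong\mathfrak s$ acts nilpotently. Comparing presentations gives
\begin{equation}\label{factor}
R\#_\tau U(\mathfrak s)\cong U(\fn)/\fa_VU(\fn),\qquad \fa_V:=\ker(S(V)\to R),
\end{equation}
where $\fa_VU(\fn)=U(\fn)\fa_V$.

\subsection{Hopf $2$-cocycles}\label{cocycles}
We follow the conventions of \cite[\S2.1]{BG}. The algebras $\cO(G)_J$, ${}_J\cO(G)$ and $H$ are the vector space $\cO(G)$ with the respective products
$$f_1h_1J(f_2,h_2),\qquad J^{-1}(f_1,h_1)f_2h_2,\qquad J^{-1}(f_1,h_1)f_2h_2J(f_3,h_3).$$
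Gauge equivalent cocycles give isomorphic Hopf algebras. So by \cite[Theorem 3.1]{G1} we may, and always do, assume that $J$ is pulled back from a minimal Hopf $2$-cocycle for $T$. Left translations, $(t\cdot f)(g)=f(t^{-1}g)$, act on $\cO(G)_J$ and on
$$W:=\cO(T)_J$$
by algebra automorphisms. We use the following theorem of Gelaki.

\begin{theorem}\label{weyl}{\rm (\cite[Theorems 4.7, 5.1]{G1}; see \cite[Remarks 2.16(1)]{BG})}
The algebra $W$ is isomorphic to $A_{d/2}$. There are a linear map $\ft\to W$, $x\mapsto w_x$, and a nondegenerate $2$-cocycle $\omega$ on $\ft$, such that
\begin{equation}\label{moment}
x\cdot w=[w_x,w],\qquad [w_x,w_y]=w_{[x,y]}-\omega(x,y)\qquad(w\in W),
\end{equation}
and $u_x\mapsto w_x$ is an isomorphism $U^{-\omega}(\ft)\to W$. \qed
\end{theorem}

We fix the elements $w_x$. The sign of $\omega$ is that of the commutation formula displayed in \cite[Remarks 2.16(1)]{BG}. Let $T$ act on $W^{\op}$ as it does on $W$. Then
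\begin{equation}\label{momentop}
x\cdot w^\circ=[-w_x^\circ,w^\circ],\qquad [-w_x^\circ,-w_y^\circ]=-w^\circ_{[x,y]}+\omega(x,y).
\end{equation}

The next lemma is a standard piece of Hopf--Galois theory (compare \cite[Remark 3.6]{G2}). We include a proof, as the group actions matter.

\begin{lemma}\label{invariants}
There are algebra isomorphisms
$$H\cong(W^{\op}\ot\cO(G)_J)^T\cong(W^{\op}\ot\cO(G)\ot W)^K.$$
In the last algebra the first factor of $K$ acts on $W^{\op}$, the second acts on $W$, and both act on $\cO(G)$. A $K$-stable ideal $\fb$ of $\cO(G)$, viewed as a subspace of $H$, corresponds to $(W^{\op}\ot\fb)^T$ and to $(W^{\op}\ot\fb\ot W)^K$. In particular it is an ideal of $H$.
\end{lemma}

\begin{proof}
Let $\gamma:\cO(T)\to W$ be the identity map. It has a convolution inverse $\bar\gamma$, because the coalgebra $\cO(T)$ is connected. Taking convolution inverses in $\gamma(a)\gamma(b)=\gamma(a_1b_1)J(a_2,b_2)$ gives
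$$\bar\gamma(b)\bar\gamma(a)=J^{-1}(a_1,b_1)\bar\gamma(a_2b_2).$$
So $\bar\gamma:{}_J\cO(T)\to W^{\op}$ is an algebra map. For $t\in T$, inverting $t\circ\gamma=\mathrm{ev}_{t^{-1}}*\gamma$ gives $t\circ\bar\gamma=\bar\gamma*\mathrm{ev}_t$. Hence $\bar\gamma$ carries right translations to the given action on $W^{\op}$. Its kernel has no nonzero invariants, so is zero. Its image is then an injective $T$-module, so has a complement, which again has no nonzero invariants. Thus $\bar\gamma$ is an isomorphism.

Send $f\in H$ to the function $(a,g)\mapsto f(ag)$ on $T\times G$. The product formulae show that this is an algebra map $H\to{}_J\cO(T)\ot\cO(G)_J$. It is a bijection onto the functions $F$ with $F(at,t^{-1}g)=F(a,g)$ for all $t\in T$, the inverse being evaluation at $a=1$. Composing with $\bar\gamma\ot\mathrm{id}$ gives the first isomorphism. The second is obtained in the same way from $(a,g,b)\mapsto f(agb)$. The statement on $\fb$ is clear from these formulae.
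\end{proof}

\subsection{Slices}\label{slicesec}
Let $E$ be a unipotent group. A basis $e_1,\dots,e_n$ of its Lie algebra is \emph{adapted} if each $\mathfrak e_j:=\mathrm{span}(e_{j+1},\dots,e_n)$ is an ideal. Let $E_j:=\exp\mathfrak e_j$, so that $E_0=E$, $E_n=\{1\}$, and $E_{j-1}/E_j$ is central in $E/E_j$. If $E$ acts rationally on an algebra $B$, a \emph{slice system} in $B$ is a sequence $p_1,\dots,p_n\in B$ with
$$e_i\cdot p_j=\delta_{ij}\qquad\text{whenever }i\ge j.$$
The negatives of the exponential coordinates form a slice system in $\cO(E)$ under left translation. The definition involves only the module structure and the element $1$, so $W$ contains a slice system for any adapted basis of $\ft$.

\begin{lemma}\label{slice}
Let $p_1,\dots,p_n$ be a slice system in $B$, and let $\fb$ be an $E$-stable ideal of $B$, possibly $B$ itself. For $0\le j\le n$, every element of $\fb^{E_j}$ is uniquely a finite sum $\sum b_{\mathbf k}\,p_1^{k_1}\cdots p_j^{k_j}$ with $b_{\mathbf k}\in\fb^E$.
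\end{lemma}

\begin{proof}
The derivation $e_j$ acts locally nilpotently on $\fb^{E_j}$ with kernel $\fb^{E_{j-1}}$, and $e_j^k(bp_j^k)=k!\,b$ for $b$ in this kernel. If $c\in\fb^{E_j}$ is killed by $e_j^{k+1}$, then $c-\frac1{k!}(e_j^kc)p_j^k$ is killed by $e_j^k$. Hence each element of $\fb^{E_j}$ is uniquely of the form $\sum_kb_kp_j^k$ with $b_k\in\fb^{E_{j-1}}$. Now induct on $j$.
\end{proof}

\subsection{Nilpotent Lie algebras}
A \emph{polarisation} of $f\in\fn^*$ is a subalgebra of $\fn$ which is a maximal isotropic subspace for the form $f([-,-])$.

\begin{theorem}\label{dixmier}
Let $\fn$ be a finite dimensional nilpotent Lie algebra, with unipotent group $N$.
\begin{enumerate}
\item {\rm (\cite[3.1.15, 3.7.2, \S4.7]{Dix})} The prime ideals of $U(\fn)$ are completely prime and are intersections of primitive ideals. The primitive factors are Weyl algebras. Every nonzero ideal of a factor of $U(\fn)$ contains a nonzero central element.
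\item {\rm (\cite[\S1.12, \S\S6.1--6.2]{Dix})} Each $f\in\fn^*$ has a polarisation $\fp$ containing any prescribed abelian ideal. The annihilator $I(f)$ of $U(\fn)\ot_{U(\fp)}\C_f$ is primitive and is the same for all polarisations of $f$. Moreover $U(\fn)/I(f)\cong A_m$, where $2m=\dim(N\cdot f)$.
\item {\rm (\cite[\S6.2]{Dix}, \cite{C}; see also \cite{Ma})} The map $f\mapsto I(f)$ induces a homeomorphism from $\fn^*/N$, with the quotient of the Zariski topology, onto $\Prim U(\fn)$. \qed
\end{enumerate}
\end{theorem}

\section{Triangular Weyl generators for $\cO(T)_J$}\label{darbouxsec}

The following refines the statement that $W$ is a Weyl algebra.

\begin{proposition}\label{darboux}
Let $e_1,\dots,e_d$ be an adapted basis of $\ft$. There are a slice system $X_1,\dots,X_d$ in $W$ and a partition of $\{1,\dots,d\}$ into pairs $\{j,j^*\}$, such that $[X_{j^*},X_j]\in\C^\times$ for all $j$, and $[X_i,X_j]=0$ if $i\ne j^*$.
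\end{proposition}

\begin{proof}
Put $W_j:=W^{T_j}$, with $T_j$ as in \S\ref{slicesec}. This is a $T$-stable subalgebra, and $W_0=\C$. A slice system is a choice of elements $X_j\in W_j$ with $e_j\cdot X_j=1$, so $X_j$ may be changed by any element of $W_{j-1}$. By Lemma \ref{slice}, the ordered monomials in $X_1,\dots,X_j$ form a basis of $W_j$. The derivation $e_j$ of $W_j$ commutes with $T$ and has kernel $W_{j-1}$. Hence
\begin{equation}\label{tri}
t\cdot X_j-X_j\in W_{j-1}\quad(t\in T),\qquad [X_j,W_{j-1}]\subseteq W_{j-1}.
\end{equation}

We show by induction on $j$ that one can choose $X_1,\dots,X_j$, and some disjoint pairs in $\{1,\dots,j\}$, so that $[X_a,X_b]$ is a nonzero scalar when $\{a,b\}$ is one of the pairs, and is zero otherwise. Suppose this has been done for some $j<d$. Then $W_j=D\ot C$, where $D$ is the Weyl algebra generated by the paired elements and $C$ is the polynomial algebra on the unpaired ones. Thus $C$ is the centre of $W_j$, and so is $T$-stable. For $b\le j$, the algebra $C\cap W_b$ is generated by the unpaired $X_a$ with $a\le b$.

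Let $X:=X_{j+1}$. By \eqref{tri}, $\ad X$ is a derivation of $W_j$. As a $D$-bimodule $W_j$ is a direct sum of copies of $D$, and all derivations of $D$ are inner \cite[Lemma 4.6.8]{Dix}. So after subtracting an element of $W_j$ from $X$ we may assume that $[X,D]=0$. Let $\partial$ be the restriction of $\ad X$ to $C$; it maps $C$ to itself. Since $t\cdot X-X\in W_j$ commutes with $C$, the derivation $\partial$ commutes with $T$. If $\partial=0$, leave $j+1$ unpaired.

Otherwise let $a$ be the least unpaired index with $\partial X_a\neq0$. Then $\partial$ kills $C\cap W_{a-1}$, which contains $t\cdot X_a-X_a$ for all $t\in T$. So $c:=\partial X_a$ lies in $W^T=\C$. For any unpaired $b$ we have $\partial X_b\in C\cap W_b$ and $e_b\cdot\partial X_b=\partial(1)=0$, so that $\partial X_b\in C\cap W_{b-1}$. In particular $\partial$ is locally nilpotent. For each unpaired $b>a$, replace $X_b$ by
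$$\sum_{k\ge0}\frac{(-1)^k}{k!\,c^k}\,X_a^k\,\partial^k(X_b)\ \in\ X_b+(C\cap W_{b-1}).$$
The new elements lie in $C$ and are killed by $\partial$. Adding the pair $\{a,j+1\}$ completes the induction step.

When $j=d$ no index is unpaired, because $W$ has centre $\C$.
\end{proof}

\section{Structure of twisted unipotent groups}\label{structure}

\subsection{The cocycle $\tau$}\label{tausec}
In \S\S\ref{tausec}--\ref{mainsec}, $G$ is connected solvable. Write $G=G_s\ltimes G_u$, with $G_s$ a torus and $G_u$ the unipotent radical, so that $T\subseteq G_u$. For unipotent $G$, the torus $G_s$ and the characters $\alpha_j$ below are trivial.

By the Lie--Kolchin theorem there is a complete $G$-stable flag
$$\mathrm{Lie}(G_u)=\mathfrak u_0\supset\mathfrak u_1\supset\dots\supset\mathfrak u_n=0.$$
Put $U_k:=\exp\mathfrak u_k$. Choose $v_k\in\mathfrak u_{k-1}\setminus\mathfrak u_k$, taking $v_k\in\ft$ whenever possible. The $v_k$ which lie in $\ft$, in their given order, form an adapted basis $e_j=v_{k(j)}$ of $\ft$, with $\ft_j=\ft\cap\mathfrak u_{k(j)}$. Let
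$$\Sigma:=G_s\prod_{v_k\notin\ft}\exp(\C v_k),$$
the product being taken in order of increasing $k$.

Since $U_{k-1}/U_k$ is central in $G_u/U_k$, induction on $k$ shows that the product of the groups $\exp(\C v_i)$, $i\le k$, in any fixed order, maps isomorphically onto the variety $G_u/U_k$. It follows that multiplication $\Sigma\times T\to G$ is an isomorphism of varieties, and that the same holds for the images of $\Sigma$ and $T$ in each $G/U_k$. Let $\rho:G\to T$ be the projection. Then $G/T\cong\Sigma$ is affine, $\rho(gt)=\rho(g)t$ for $t\in T$, and
\begin{equation}\label{rho}
\rho(gU_k)\subseteq\rho(g)(T\cap U_k).
\end{equation}

Set $R:=\cO(G/T)$. For $x\in\ft$ define $\kappa_x\in R\ot\ft$ by
\begin{equation}\label{kappa}
\kappa_x(sT):=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\rho(\exp(\epsilon x)s)\qquad(s\in\Sigma).
\end{equation}
Extend $\omega$, the bracket of $\ft$, and the map $x\mapsto w_x$ to $R\ot\ft$ by $R$-linearity, and put
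$$\tau(x,y):=\omega(\kappa_x,\kappa_y)-\omega(x,y)\in R.$$

Let $\alpha_j$ be the character of $G$ with $\Ad(g^{-1})e_j\equiv\alpha_j(g)e_j$ modulo $\mathfrak u_{k(j)}$. It is trivial on $G_u$, so it is a $T$-invariant unit of $R$. From $\exp(\epsilon x)s=s\exp(\epsilon\Ad(s^{-1})x)$ and \eqref{rho} we obtain
\begin{align}
&\kappa_{e_j}\in\alpha_j\ot e_j+R\ot\ft_j,\label{kappatri}\\
&\kappa_x(sT)=\Ad(s^{-1})x\qquad(s\in\Sigma,\ x\in\ft\cap\Ad(s)\ft).\label{kappastab}
\end{align}

The product of $\cO(G)_J$ is determined by the commutative product and the right $T$-action. So the decomposition $G=\Sigma\times T$ identifies the algebra $\cO(G)_J$ with $R\ot W$, as in \cite[Theorem 4.7]{G1}. Differentiating the left translation action, we find that $x\in\ft$ acts on $R\ot W$ as $\bar x+\kappa_x$. Here $\bar x$ is the action of $x$ on the factor $R$, and $\kappa_x$ acts $R$-linearly through the action of $\ft$ on $W$. As $R\ot\ft$ acts faithfully, it follows that
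\begin{equation}\label{flat}
\bar x(\kappa_y)-\bar y(\kappa_x)+[\kappa_x,\kappa_y]=\kappa_{[x,y]}.
\end{equation}

\subsection{Crossed product decomposition}\label{mainsec}

\begin{theorem}\label{main}
Let $G$ be connected solvable and $T$ unipotent. Then $\tau\in Z^2(\ft,R)$, and there is an algebra isomorphism
$$\Phi:H\longrightarrow R\#_\tau U(\ft).$$
For each $T$-stable ideal $\fa$ of $R$, $\Phi$ maps $\fa\cO(G)$ onto the ideal generated by $\fa$. In particular, $H$ is a factor of the enveloping algebra of a finite dimensional nilpotent Lie algebra.
\end{theorem}

\begin{proof}
Let $B:=W^{\op}\ot R\ot W$, so that $H=B^T$ by Lemma \ref{invariants}. We omit tensor signs in elements of $B$.

\emph{Step 1: an action of the crossed product.} Put $m_x:=-w_x^\circ+w_{\kappa_x}\in B$. By \eqref{moment} and \eqref{momentop}, $x\in\ft$ acts on $B$ as $\bar x+\ad m_x$. Define linear operators on $B$ by
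$$\nabla_x(b):=\bar x(b)+m_xb.$$
They satisfy
\begin{equation}\label{leibniz}
\nabla_x(bb')=(x\cdot b)b'+b\nabla_x(b').
\end{equation}
The operator $[\nabla_x,\nabla_y]$ is the sum of $\overline{[x,y]}$ and left multiplication by
\begin{multline*}
\bar x(m_y)-\bar y(m_x)+[m_x,m_y]\\
=w_{\bar x(\kappa_y)-\bar y(\kappa_x)}-w^\circ_{[x,y]}+\omega(x,y)+w_{[\kappa_x,\kappa_y]}-\omega(\kappa_x,\kappa_y).
\end{multline*}
By \eqref{flat} this element is $m_{[x,y]}-\tau(x,y)$. Therefore
$$[\nabla_x,\nabla_y]=\nabla_{[x,y]}-\tau(x,y),\qquad[\nabla_x,f]=x\cdot f\quad(f\in R).$$
The Jacobi identity now shows that $\tau$ is a cocycle. So $B$ is a left module over $\cU:=R\#_{-\tau}U(\ft)$, with $u_x$ acting as $\nabla_x$. By \eqref{leibniz} and the centrality of $R$ in $B$, this action commutes with left multiplication by $H$.

\emph{Step 2: a commuting slice system.} Take $X_1,\dots,X_d$ as in Proposition \ref{darboux}, and put $c_j:=[X_{j^*},X_j]\in\C^\times$. Define elements of $B$ by
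$$
(p_j,q_j):=\begin{cases}(\alpha_j^{-1}X_j,\ c_j^{-1}\alpha_jX_{j^*})&\text{if }j<j^*,\\[2pt]
(X_j^\circ,\ -c_j^{-1}X_{j^*}^\circ)&\text{if }j>j^*.\end{cases}
$$
Thus each pair $\{j,j^*\}$ contributes one $p$ from $R\ot W$ and one from $W^{\op}$. We have
$$[p_i,p_j]=[q_i,q_j]=0,\qquad[q_i,p_j]=\delta_{ij},$$
and $B$ is the Weyl algebra over $R$ on these generators. They are killed by every $\bar x$.

The $p_j$ form a slice system in $B$. This is clear for $j>j^*$. For $j<j^*$ and $i\ge j$, \eqref{kappatri} gives $e_i\cdot p_j=\alpha_j^{-1}(\kappa_{e_i}\cdot X_j)=\delta_{ij}$, because $\ft_i$ kills $X_j$.

Let
$$M:=B\Big/\sum_jBp_j,$$
and let $\xi\in M$ be the image of $1$. Since $\bar x(p_j)=0$, the operators $\nabla_x$ preserve $\sum_jBp_j$. So $H$ and $\cU$ have commuting left actions on $M$.

\emph{Step 3: $M$ is free over $H$ on $\xi$.} By Lemma \ref{slice}, $B$ is a free left $H$-module on the monomials $p^{\mathbf k}$. As the $p_j$ commute, $\sum_jBp_j=\bigoplus_{\mathbf k\neq0}Hp^{\mathbf k}$. Hence $h\mapsto h\xi$ is a bijection $H\to M$. Applying Lemma \ref{slice} to $\fa B$ shows that this bijection maps $(\fa B)^T$ onto $\fa M$.

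\emph{Step 4: $M$ is free over $\cU$ on $\xi$.} Identify $M$ with $R[q_1,\dots,q_d]$, on which $p_j$ acts as $-\partial/\partial q_j$. For $j\le i$ we have $[m_{e_i},p_j]=e_i\cdot p_j=\delta_{ij}$. On elements of $B$ written with the $q$'s to the left of the $p$'s, the map $[-,p_j]$ is differentiation with respect to $q_j$. So
$$m_{e_i}=q_i+n_i,$$
where $n_i$ lies in the $R$-subalgebra generated by $q_{i+1},\dots,q_d$ and $p_1,\dots,p_d$.

Let $M_i:=R[q_{i+1},\dots,q_d]\subseteq M$, so that $M_0=M$, $M_d=R\xi$ and $M_{i-1}=M_i[q_i]$. The operators $n_i$ and $\bar e_i$ preserve $M_{i-1}$ and do not raise the degree in $q_i$. Hence for $y\in M_i$ the element $\nabla_{e_i}^k(y)$ equals $q_i^ky$ plus terms of $M_{i-1}$ of lower degree in $q_i$. So each element of $M_{i-1}$ is uniquely a sum $\sum_k\nabla_{e_i}^k(y_k)$ with $y_k\in M_i$. By induction, each element of $M$ is uniquely a sum
$$\sum_{\mathbf k}\nabla_{e_1}^{k_1}\cdots\nabla_{e_d}^{k_d}(f_{\mathbf k}\xi),\qquad f_{\mathbf k}\in R.$$
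That is, $u\mapsto u\xi$ is a bijection $\cU\to M$. It maps $\fa\cU$ onto $\fa M$.

\emph{Step 5: conclusion.} Define a linear bijection $\Phi:H\to\cU$ by $h\xi=\Phi(h)\xi$. Since the two actions commute,
$$hh'\xi=h\Phi(h')\xi=\Phi(h')h\xi=\Phi(h')\Phi(h)\xi.$$
So $\Phi$ is an algebra isomorphism from $H$ onto $\cU^{\op}\cong R\#_\tau U(\ft)$. The subspace $\fa\cO(G)$ of $H$ is $(\fa B)^T$ by Lemma \ref{invariants}, and Steps 3 and 4 show that $\Phi$ maps it onto $\fa\cU$. The final assertion follows from \eqref{factor}.
\end{proof}

\subsection{Arbitrary ambient groups}\label{stablesec}
Now let $G$ be any affine algebraic group, with $T$ unipotent. Put $\Omega:=(-\omega)\oplus\omega\in Z^2(\fk,\C)$ and
$$\cA:=\cO(G)\#_\Omega U(\fk).$$
This algebra contains $\bW:=U^\Omega(\fk)$. By Theorem \ref{weyl} and \eqref{momentop}, the map $u_{(x,y)}\mapsto w_x\ot1-1\ot w_y^\circ$ identifies $\bW$ with $W\ot W^{\op}\cong A_d$.

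\begin{theorem}\label{stable}
The centraliser of $\bW$ in $\cA$ is isomorphic to $H$, and multiplication gives an algebra isomorphism $H\ot\bW\cong\cA$. For each $K$-stable ideal $\fb$ of $\cO(G)$, it maps $\fb\ot\bW$, with $\fb$ viewed as an ideal of $H$, onto $\fb\cA$.
\end{theorem}

\begin{proof}
Let $x\in\fk$ act on $\cA$ as $\ad u_x$. Multiplication $\cO(G)\ot\bW\to\cA$ is an isomorphism of $\fk$-modules, so this action integrates to a rational action of $K$. The invariant algebra $\cA^K$ is the centraliser of $\bW$. Let $c=\sum_if_iy_i$ and $c'=\sum_jf'_jy'_j$ lie in $\cA^K$, with $f_i,f_j'\in\cO(G)$ and $y_i,y_j'\in\bW$. Then
$$cc'=\sum_if_ic'y_i=\sum_{i,j}f_if_j'\,y_j'y_i.$$
Thus $\cA^K\cong(\cO(G)\ot\bW^{\op})^K$, which is $H$ by Lemma \ref{invariants}.

As a $K$-module $\bW$ is $\cO(K)$, so it contains a slice system. By Lemma \ref{slice}, the ordered monomials in this system form a basis of $\bW$ over $\C$ and of $\cA$ over $\cA^K$. Hence $\cA=\cA^K\ot\bW$. Similarly $\fb\cA=(\fb\cA)^K\ot\bW$, and $(\fb\cA)^K$ is the ideal $\fb$ of $H$ by Lemma \ref{invariants}.
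\end{proof}

Since $\bW$ is simple with centre $\C$, the map $I\mapsto I\ot\bW$ is an isomorphism from the lattice of ideals of $H$ to that of $\cA$. It respects products, and its inverse is intersection with $H$.

\begin{corollary}\label{ring}
Let $G$ be arbitrary and $T$ unipotent.
\begin{enumerate}
\item $H$ is noetherian, and every ideal of $H$ is polycentral.
\item Every prime ideal of $H$ is completely prime and is an intersection of maximal ideals.
\item A prime ideal of $H$ is primitive if and only if it is maximal, if and only if it is rational, if and only if it is locally closed.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{factor}, $\cA$ is a factor of some $U(\fn)$ with $\fn$ nilpotent, so Theorem \ref{dixmier}(1) applies to it. Part (2) follows at once. Also $H$ is noetherian, as $\cA$ is noetherian and free over $H$ on both sides. For a factor $\overline H$ of $H$, the algebras $\overline H$ and $\overline H\ot\bW$ have the same centre. So every nonzero ideal of $\overline H$ contains a nonzero central element, and noetherian induction gives (1).

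Let $P$ be the annihilator of a simple $H$-module. The tensor product of this module with a simple $\bW$-module is simple, because the latter has endomorphism ring $\C$. Its annihilator is $P\ot\bW$, which is therefore maximal; so $P$ is maximal. Maximal ideals are primitive and locally closed, and locally closed primes are maximal by (2). If $P$ is maximal, the centre of the quotient division ring of $H/P$ is that of the simple ring $H/P$. This is $\C$, since $(H/P)\ot\bW$ is a Weyl algebra; so $P$ is rational. If a prime $P$ is not maximal, a nonzero proper ideal of $H/P$ contains a nonzero central element. This is not a scalar, so $P$ is not rational.
\end{proof}

\section{The structure of the strata}\label{stratasec}

The next lemma is an imprimitivity statement of a familiar kind. Its proof iterates the splitting argument of \cite[Lemma 4.7.5]{Dix}.

\begin{lemma}\label{imprim}
Let $E$ be a unipotent group with Lie algebra $\mathfrak e$, and let $L$ be a closed subgroup of codimension $m$ with Lie algebra $\fl$. Let $\theta\in Z^2(\mathfrak e,\cO(E/L))$, and let $\sigma(x,y)$ be the value of $\theta(x,y)$ at the coset $L$, for $x,y\in\fl$. Then
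$$\cO(E/L)\#_\theta U(\mathfrak e)\cong A_m\ot U^\sigma(\fl).$$
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Choose a normal subgroup $E'\supseteq L$ of codimension $1$, with Lie algebra $\mathfrak e'$. Let $y\in\cO(E/L)$ be a nonzero additive character of $E/E'$, and choose $x\in\mathfrak e$ with $x\cdot y=1$. The algebra in question is the Ore extension $B'[u_x;\delta]$ of $B':=\cO(E/L)\#_\theta U(\mathfrak e')$. The element $y$ is central in $B'$, and $\delta(y)=1$.

The generating subspace $\cO(E/L)\oplus\{u_z\mid z\in\mathfrak e'\}$ of $B'$ is $\delta$-stable, and $\delta$ is locally nilpotent on $\cO(E/L)$ and on the quotient $\mathfrak e'$. So $\delta$ is locally nilpotent on $B'$. By Lemma \ref{slice}, $B'=C\ot\C[y]$ with $C:=\ker\delta$, and hence $B'[u_x;\delta]\cong C\ot A_1$. Finally $y$ generates the defining ideal of $E'/L$ in $E/L$, so
$$C\cong B'/yB'\cong\cO(E'/L)\#_{\theta'}U(\mathfrak e'),$$
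where $\theta'$ is the restriction of $\theta$. The induction hypothesis applies to this algebra.
\end{proof}

\begin{theorem}\label{strata}
Let $T$ be unipotent, let $g\in G$, and put $m:=\dim T-\dim T_g$.
\begin{enumerate}
\item If $G$ is connected solvable, then ${}_J\cO(Z_g)_J\cong A_m\ot U^{\omega_g}(\ft_g)$.
\item For arbitrary $G$, we have ${}_J\cO(Z_g)_J\ot A_d\cong A_{m+d}\ot U^{\omega_g}(\ft_g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Replacing $g$ by $gt$ with $t\in T$ does not change $Z_g$ or $T_g$. It changes $\omega_g$ by a coboundary, since $T$ acts trivially on $H^2(\ft,\C)$. So we may assume that $g\in\Sigma$. Let $\fa\subseteq R$ be the defining ideal of the closed orbit $TgT/T\cong T/T_g$. Then $\mathcal I(Z_g)=\fa\cO(G)$, and Theorem \ref{main} gives
$${}_J\cO(Z_g)_J\cong\cO(T/T_g)\#_{\bar\tau}U(\ft),$$
where $\bar\tau$ is the reduction of $\tau$ modulo $\fa$. By \eqref{kappastab}, the value of $\tau(x,y)$ at $gT$ is $\omega_g(x,y)$ for $x,y\in\ft_g$. Now apply Lemma \ref{imprim}.

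(2) By Theorem \ref{stable} the left side is $\cO(Z_g)\#_\Omega U(\fk)$. The stabiliser of $g$ in $K$ has codimension $m+d$, and its Lie algebra is
\begin{equation}\label{lg}
\fl_g:=\{(x,\Ad(g^{-1})x)\mid x\in\ft_g\}\cong\ft_g.
\end{equation}
The restriction of $\Omega$ to $\fl_g$ is $\omega_g$, so Lemma \ref{imprim} applies again.
\end{proof}

\begin{remark}
If $g$ normalises $T$, then pulling back along the automorphism $\Ad(g)$ of $\ft$ turns $\omega_g$ into $\omega-\omega\circ(\Ad g\ot\Ad g)$. So, with $\omega$ normalised as in \eqref{moment}, Theorem \ref{strata}(1) answers both parts of \cite[Question 5.16]{BG} positively. \qed
\end{remark}

\section{Primitive ideals and symplectic leaves}\label{orbitsec}

In this section $G$ is arbitrary and $T$ is unipotent. We regard $H$ as a subalgebra of $\cA$ by Theorem \ref{stable}.

\subsection{The ideals $P_g$}
Let $g\in G$, with maximal ideal $\mathfrak m_g\subseteq\cO(G)$. Choose a subalgebra $\fp$ of the algebra $\fl_g$ of \eqref{lg} which is a maximal isotropic subspace for $\Omega|_{\fl_g}$. Define
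\begin{equation}\label{Pg}
P_g:=\operatorname{Ann}_H\Big(\cA\Big/\big(\cA\mathfrak m_g+\sum_{x\in\fp}\cA u_x\big)\Big).
\end{equation}
The proof of Lemma \ref{primA} shows that $\fp$ exists and that $P_g$ does not depend on it. The two-sided ideal $\mathcal I(Z_g)\cA$ lies in $\cA\mathfrak m_g$, so $P_g\supseteq\mathcal I(Z_g)$ by Theorem \ref{stable}.

Write $\cA=U(\fn)/\fa_VU(\fn)$ as in \eqref{factor}, with $\fn=V\oplus\fk$ as a vector space, and let $N$ be the unipotent group of $\fn$. Evaluation embeds $G$ in $V^*$ as the zero set of $\fa_V$. Hence
$$Y:=\{f\in\fn^*\mid f|_V\in G\}=G\times\fk^*$$
is a closed $N$-stable subvariety of $\fn^*$. Put $f_g:=(g,0)\in Y$. For $x,y\in\fk$ and $v\in V$ we have
\begin{equation}\label{form}
f_g([u_x,v])=(x\cdot v)(g),\qquad f_g([u_x,u_y])=\Omega(x,y).
\end{equation}

\begin{lemma}\label{primA}
The map $f\mapsto H\cap(I(f)/\fa_VU(\fn))$ induces a homeomorphism $Y/N\to\Prim H$, and it sends $f_g$ to $P_g$.
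\end{lemma}

\begin{proof}
Let $f\in\fn^*$, and choose a polarisation of $f$ containing $V$. The canonical generator of the induced module is an eigenvector for $S(V)$ with character $f|_V$. Since $\fa_VU(\fn)=U(\fn)\fa_V$, this ideal lies in $I(f)$ if and only if $\fa_V$ kills the generator, that is, if and only if $f\in Y$. So Theorem \ref{dixmier}(3) restricts to a homeomorphism $Y/N\to\Prim\cA$. In both $\cA$ and $H$ the primitive ideals are the maximal ones, so intersection with $H$ is a homeomorphism $\Prim\cA\to\Prim H$.

As $V$ generates $\cO(G)$, \eqref{form} shows that the orthogonal of $V$ for the form $f_g([-,-])$ is $V\oplus\fl_g$. So the polarisations of $f_g$ containing $V$ are exactly the spaces $V\oplus\fp$, with $\fp$ as above. The corresponding induced module is the one in \eqref{Pg}.
\end{proof}

\subsection{Coadjoint orbits and leaves}
Identify $G$ with $G\times\{0\}\subseteq Y$. The action of $K$ on $\cA$ preserves $\fn$, so $K$ acts on $Y$, through the coadjoint action of $N$.

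\begin{lemma}\label{leaves}
The action map $K\times G\to Y$ is an isomorphism of varieties. The intersections of $G$ with the $N$-orbits in $Y$ are the symplectic leaves of $(G,\pi)$, and $Y/N$ is thereby homeomorphic to the space of leaves. If $\cL$ is the leaf through $g$, then
$$\dim\cL=\operatorname{rank}(\Ad(g)r-r),\qquad\dim(N\cdot f_g)=2d+\dim\cL.$$
\end{lemma}

\begin{proof}
The subspace $\C1\oplus\fk$ of $\fn$ is $K$-stable. Hence the projection $Y\to\fk^*$ is equivariant for an action of $K$ on $\fk^*$ by affine maps. By \eqref{form}, the stabiliser of $0$ has Lie algebra the radical of $\Omega$, which is zero. Since $K$ is unipotent, this stabiliser is trivial and the orbit of $0$ is closed. The orbit has dimension $\dim\fk^*$, so the action is simply transitive. This gives $K\times G\cong Y$.

Let $O\subseteq Y$ be an $N$-orbit and put $\cL:=O\cap G$. Then $O\cong K\times\cL$, so $\cL$ is smooth, closed and irreducible, and $\dim O=2d+\dim\cL$. Let $g\in\cL$, and let $a_g$ be the map from $\fk$ to the tangent space of $G$ at $g$ given by $a_g(x)(v)=(x\cdot v)(g)$. By \eqref{form}, the tangent space of $O$ at $f_g$ consists of the vectors
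$$\big(a_g(x),\ \Omega(x,-)-a_g^*(dv)\big),\qquad x\in\fk,\ v\in V.$$
The differentials $dv$ span the cotangent space of $G$ at $g$. So the tangent space of $\cL$ at $g$ is
$$\{a_g(x)\mid\Omega(x,-)\in\operatorname{im}a_g^*\}.$$
This is the image of the skew map defined by the bivector $(a_g\ot a_g)(\Omega^{-1})$. Now $\Omega^{-1}=(-r)\oplus r$ and $a_g(x,y)=y^L_g-x^R_g$, so this bivector is $r^L_g-r^R_g=\pi_g$. Its right translate to the identity is $\Ad(g)r-r$.

The sets $\cL$ thus partition $G$ into connected submanifolds whose tangent spaces are those of the symplectic foliation. Each is therefore open in a leaf, and since leaves are connected, each is a leaf. Finally, $K\times G\cong Y$ shows that intersection with $G$ is a bijection from the closed $N$-stable subsets of $Y$ to the closed unions of leaves in $G$.
\end{proof}

\begin{theorem}\label{orbit}
Let $G$ be an affine algebraic group and $J$ a Hopf $2$-cocycle for $G$ with unipotent support.
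\begin{enumerate}
\item The map $g\mapsto P_g$ induces a homeomorphism from the space of symplectic leaves of $(G,\pi)$ onto $\Prim H$.
\item The map
$$\mathfrak q\longmapsto\bigcap_{\mathfrak m_g\supseteq\mathfrak q}P_g$$
is an order isomorphism from the radical Poisson ideals of $\cO(G)$ to the semiprime ideals of $H$. It restricts to a homeomorphism from the Poisson prime spectrum of $\cO(G)$ onto $\operatorname{Spec}H$.
\item If $2k=\operatorname{rank}(\Ad(g)r-r)$, then $(H/P_g)\ot A_d\cong A_{k+d}$. If $G$ is connected solvable, then $H/P_g\cong A_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine Lemmas \ref{primA} and \ref{leaves}.

(2) A radical ideal of $\cO(G)$ is Poisson precisely when its zero set is preserved by the local Hamiltonian flows, that is, when this set is a union of leaves. So radical Poisson ideals correspond to closed subsets of the space of leaves. By Corollary \ref{ring}(2), semiprime ideals of $H$ correspond to closed subsets of $\Prim H$. Part (1) now gives the order isomorphism.

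Minimal primes over a Poisson ideal are Poisson \cite[Lemma 3.3.3]{Dix}. So on both sides the primes are the proper members which are not the intersection of two strictly larger members, and hence they correspond. On both sides the closed sets of primes are those consisting of all primes containing a given member. The bijection on primes is therefore a homeomorphism.

(3) We have $(H/P_g)\ot\bW\cong U(\fn)/I(f_g)$, and this is $A_{k+d}$ by Theorem \ref{dixmier}(2) and Lemma \ref{leaves}. If $G$ is connected solvable, Theorem \ref{main} shows that $H/P_g$ is a primitive factor of the enveloping algebra of a nilpotent Lie algebra. So it is a Weyl algebra $A_{k'}$, and $k'=k$ by comparing Gelfand--Kirillov dimensions.
\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{notenv}
We show that $H$ need not be an enveloping algebra, so that the word ``factor'' is needed in Theorem \ref{introA}(1). Connected Hopf algebras with this feature were first found by Brown, Gilmartin and Zhang \cite[Theorem 0.5]{BGZ}, and the example should be compared with theirs.

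Let $T=\C^4$, with basis $a_1,\dots,a_4$, and define $D$ by $Da_1=0$ and $Da_i=a_{i-1}$ for $i>1$. Let $G=T\rtimes\C$, where $s\in\C$ acts by $e^{-sD}$. Let $J$ be the cocycle with support $T$ for which $\omega=a_1^*\wedge a_2^*+a_3^*\wedge a_4^*$. We may take $\Sigma=\C$. Then $\ft$ acts trivially on $R=\C[s]$, and $\kappa_x=e^{sD}x$. By Theorem \ref{main}, $H$ is generated by a central element $s$ and elements $u_1,\dots,u_4$, with
$$[u_1,u_2]=0,\quad[u_1,u_3]=s,\quad[u_1,u_4]=[u_2,u_3]=\tfrac{s^2}2,\quad[u_2,u_4]=\tfrac{s^3}3,\quad[u_3,u_4]=\tfrac{s^4}{12}.$$
In the generators $x_1=u_1$, $y_1=u_3$, $x_2=u_2-\frac s2u_1$ and $y_2=12u_4-6su_3+s^3u_1$, these relations become
$$[x_1,y_1]=s,\qquad[x_2,y_2]=s^3,\qquad\text{all other brackets }0.$$

Suppose that $H\cong U(\mathfrak h)$, so that $\dim\mathfrak h=5$. The commutator ideal of $H$ is $sH$, and $H/sH$ is a polynomial algebra in four variables. Hence $[\mathfrak h,\mathfrak h]=\C z$ with $zH=sH$. As $H$ is a domain whose units are scalars, we may take $z=s$. The bracket of $\mathfrak h$ is then $s$ times a skew form on $\mathfrak h/\C s$. This form is nondegenerate, because $H/(s-1)H\cong A_2$ is simple. So the Poisson bracket induced on $H/sH$ by $s^{-1}[-,-]$ is nondegenerate. But $x_2$ is Poisson central, a contradiction.

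Here $H$ is noncommutative although $T$ is abelian and normal. It follows that the cocycle $\sigma$ of \cite[Theorem 5.2]{BG} can be nontrivial, which settles the point raised in \cite[Remarks 5.3(2)]{BG}. It also follows that condition (5) of \cite[Proposition 7.1]{BG} must be supplemented by the $G$-invariance of $\omega$, and that \cite[Corollary 7.2]{BG} needs a corresponding hypothesis. Neither statement is used above. \qed
\end{example}

\begin{example}\label{torus}
The support must be restricted in Theorems \ref{introA} and \ref{introC}. Let $G$ be the group of upper triangular matrices in $\mathrm{GL}_2(\C)$. Thus $\cO(G)=\C[a^{\pm1},b^{\pm1},x]$, with $a,b$ grouplike and $\Delta(x)=a\ot x+x\ot b$. Pull back from the diagonal torus the cocycle $J(a^ib^j,a^kb^l)=(-1)^{il}$. Then $H$ is generated by $a^{\pm1}$, $b^{\pm1}$ and $x$, with relations
$$ab=ba,\qquad ax=-xa,\qquad bx=-xb.$$
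Sending both $a$ and $b$ to $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and $x$ to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, maps $H$ onto $M_2(\C)$. The kernel is a primitive ideal which is not completely prime. \qed
\end{example}

\end{document}
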